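\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\w}{\mathsf{w}}
\newcommand{\s}{\sigma}
\newcommand{\ti}{\tilde{1}}
\newcommand{\st}{{\ast}}
\newcommand{\HEX}{\mathit{HEX}}
\newcommand{\BHEX}{\mathit{BHEX}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The classification of Deodhar elements]{A short proof of the
Billey--Jones classification\\ of Deodhar elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element $w$ of a finite Weyl group is called Deodhar when the
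Kazhdan--Lusztig basis element $C'_w$ is the product of the $C'_s$ along a
reduced expression for $w$. Billey and Jones \cite{b-j} characterized these
elements by a list of forbidden embedded factors and one forbidden 1-line
pattern. Their proof combines the Billey--Warrington theorem \cite{b-w}, a
case-by-case transfer of masks from type $D$ to type $A$, and a computer
search in the exceptional types. We prove the full theorem without any of
these. An inequality obtained by deleting one generator from a mask shows
that a minimal non-Deodhar element cannot end in any of four ways, and these
four rules force the list in every type.
\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan--Lusztig polynomials \cite{k-l} of a finite Weyl group record the
local intersection cohomology of Schubert varieties \cite{k-l2}. They are
defined by a recursion, and it is natural to ask when their coefficients can
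be counted directly.

Deodhar \cite{d} found such a count, over all subexpressions of a reduced
expression, whenever $C'_w$ is a product of the elements $C'_s$. These $w$
are called \emph{Deodhar}, or \emph{tight} in the language of Fan and Green
\cite{f-g}. Billey and Warrington \cite{b-w} proved that the Deodhar
permutations are the 321-hexagon avoiding ones. Billey and Jones \cite{b-j}
then settled all finite Weyl groups: an element is Deodhar exactly when it
has no embedded factor from Figure~\ref{f:patterns} and, in type $D$, avoids
the 1-line pattern $[\bar1678\bar5234]$. We give a new proof of this result,
which is stated below as Theorem~\ref{t:main}.

\begin{figure}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}
\hline
Type & Name & Subscripts of a reduced expression & $K$\\
\hline
$I_2(m)$, $m\ge3$ & short braids & $121$, \ $212$ & middle letter\\
\hline
$A_7$ & $\HEX$ & $56734562345123$ & $1,4,7$\\
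$B_7/C_7$ & $\BHEX$ & $45623451234012$ & $0,3,6$\\
\hline
$D_6$ & $\HEX_4$ & $3451234\ti231$ & $2,5$\\
$D_7$ & $\HEX_2$ & $34562345\ti234123$ & $1,\ti,5$\\
 & $\HEX_{3a}$, $\HEX_{3b}$ & $45623451234\ti21$, \ $14562345\ti23412$ & $\ti,3,6$\\
\hline
$E_6$ & $P_1$, $P_1^{-1}$ & $0125342312501$, \ $5123012543210$ & $2$\\
 & $P_2$, $P_2^{-1}$ & $1253423125012$, \ $2512301254321$ & $0,3$\\
\hline
$E_7$ & $P_3$, $P_3^{-1}$ & $012346523412301$, \ $346123012543210$ & $2,6$\\
 & $P_4$, $P_4^{-1}$ & $123465234123012$, \ $234612301254321$ & $0,4,5$\\
 & $P_5$ & $5234612534230125$ & $1,4$\\
\hline
\end{tabular}
\caption{The patterns of Billey and Jones. The graph $A_7$ is the path
$1,\dots,7$, and $B_7$ is the path $0,\dots,6$ with first edge labeled $4$.
The graph $D_n$ is the path $1,\dots,n-1$ with $\ti$ joined to $2$. The graph
$E_7$ is the path $0,1,2,3,4,6$ with $5$ joined to $2$, and $E_6$ omits $6$.
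The last column is used in Proposition~\ref{p:necessary}.}
\label{f:patterns}
\end{figure}

The proof in \cite{b-j} has three separate parts. Types $A$ and $B$ are
quoted from \cite{b-w}, where the main step is to show that a graph on the
defects of a mask is a forest. Type $D$ is reduced to type $A$ by projecting
heaps and repairing masks case by case. The exceptional types are checked by
computer. We know of no other proof.

Our argument uses one method for all types, and it never has to describe a
whole mask. Masks can be indexed by subsets so that enlarging the subset
lowers the product in Bruhat order. This gives the Deletion
Lemma~\ref{l:deletion}, from which we derive four rules about the last few
letters of a minimal non-Deodhar element (Proposition~\ref{p:rules}). After
that, only reduced expressions are involved. Two of the rules yield the
Billey--Warrington theorem, and type $D$ takes half a page. A case analysis
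remains for $E_6$, $E_7$ and $E_8$, but it treats the three groups together
and is done by hand in about a page.

Several of our preliminaries are known, and we include their proofs. Closure
of the Deodhar property under factors comes from \cite{f-g}; see also
\cite{b-j}. The indexing of masks by subsets is the one used for cells of
Bott--Samelson varieties by Gaussent \cite{g} and Jones and Woo
\cite[Section 5]{j-w}. Lemma~\ref{l:descent} is the mask form of
\cite[(2.3.e)]{k-l}, and arguments of that kind appear in Jones's study of
leading coefficients \cite{j}. Lemmas~\ref{l:arm} and~\ref{l:zigzag} are
versions of structural facts about heaps in \cite{s2,b-w,b-j}. The patterns
themselves, and the family $F_k$ below, are due to Billey and Jones.

Section~\ref{s:background} fixes notation. In Section~\ref{s:heaps} we encode
heaps by binary words, and in Section~\ref{s:classical} we translate the
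1-line pattern into factors. Section~\ref{s:deodhar} contains the Deletion
Lemma and the main theorem. The four rules are proved in
Section~\ref{s:minimal}. They are applied to linear graphs, type $D$ and type
$E$ in Sections~\ref{s:linear}, \ref{s:d} and~\ref{s:e}. We end with a
question in Section~\ref{s:open}.

\section{Background and notation}\label{s:background}

Let $(W,S)$ be a finite Weyl group with length function $l$, Bruhat order
$\le$ and simple roots $\alpha_s$. Its Coxeter graph is a forest, and two
generators are \emph{neighbors} if they do not commute. We write $R(x)$ for
the set of right descents of $x$, $\supp(x)$ for the set of generators in a
reduced expression of $x$, and $w_J$ for the longest element of the subgroup
generated by $J\subseteq S$.

If $w=w'yw''$ and the lengths add, then $y$ is a \emph{factor} of $w$. We say
that $w$ \emph{begins with} $y$ if $w'=1$, and \emph{ends in} $y$ if $w''=1$.
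An element $y$ of another Weyl group is an \emph{embedded factor} of $w$ if
some injection $\supp(y)\to S$ preserving the Coxeter matrix carries $y$ to a
factor of $w$. A \emph{short braid} is a word $sts$ in which $s$ and $t$ are
neighbors.

We use the following textbook facts \cite{b-b,h}.
\begin{itemize}
\item We have $x\le w$ if and only if a given reduced expression of $w$ has
some reduced expression of $x$ as a subword.
\item For $s\in S$, the maps $x\mapsto\min(x,xs)$ and $x\mapsto\max(x,xs)$
preserve Bruhat order (the lifting property).
\item We have $J\subseteq R(x)$ if and only if $x$ ends in $w_J$.
\item We have $s\in R(x)$ if and only if $x\alpha_s<0$. So this condition is
unaffected when $x$ is multiplied on the right by another generator that
commutes with $s$.
\item If $r\notin\supp(x)$ and $\supp(x)$ contains a neighbor of $r$, then
$x\alpha_r\ne\alpha_r$. This is \cite[Theorem 1.12]{h} for the subgroup
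generated by $S\setminus\{r\}$, for which $-\alpha_r$ is dominant.
\item (Tits) The reduced expressions of an element are connected by braid
moves, and a word is reduced unless braid moves produce two equal adjacent
letters.
\end{itemize}

A \emph{mask} on a reduced expression $\w=\w_1\cdots\w_k$ is a word
$\s\in\{0,1\}^k$, and it is \emph{proper} if it contains a $0$. Put
$x_j=\w_1^{\s_1}\cdots\w_j^{\s_j}$ and $\w^\s=x_k$. Position $j$ is a
\emph{defect} if $\w_j\in R(x_{j-1})$. A position with $\s_j=0$ is a
\emph{zero-defect} if it is a defect and a \emph{plain-zero} otherwise. Let
\[
\Delta(\s)=\#\{\text{plain-zeros}\}-\#\{\text{zero-defects}\}.
\]

\begin{definition}
A mask is \emph{bad} if it is proper and $\Delta(\s)\le0$. A reduced
expression is \emph{Deodhar} if it has no bad mask.
\end{definition}

In the Hecke algebra put $v=q^{-1/2}$ and $H_x=v^{l(x)}T_x$. Then $H_xC'_s$
equals $H_{xs}+vH_x$ if $xs>x$, and $H_{xs}+v^{-1}H_x$ if $xs<x$. Iterating
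gives Deodhar's formula
\begin{equation}\label{e:product}
C'_{\w_1}\cdots C'_{\w_k}=\sum_\s v^{\Delta(\s)}H_{\w^\s}.
\end{equation}
Thus $\w$ is Deodhar exactly when this product lies in
$H_w+\sum_x v\mathbb Z[v]H_x$. Since the product is bar invariant, this
says that it equals $C'_w$.

\begin{proposition}\label{p:basic}
If one reduced expression of $w$ is Deodhar then all are, and we call $w$
Deodhar. In that case $w$ is short braid avoiding, and $w^{-1}$ and all
embedded factors of $w$ are Deodhar.
\end{proposition}

\begin{proof}
The anti-automorphism $H_x\mapsto H_{x^{-1}}$, applied to \eqref{e:product},
shows that the reverse of a Deodhar expression is Deodhar. A bad mask on an
initial segment stays bad when extended by $1$'s. Together these show that
consecutive subwords of Deodhar expressions are Deodhar. Commuting moves do
not change \eqref{e:product}, and $100$ is a bad mask on a short braid. So
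commuting moves never produce a short braid from a Deodhar expression, and by
Tits' theorem they reach every reduced expression. Finally, embeddings
preserve lengths, hence defects.
\end{proof}

\section{Heaps and profiles}\label{s:heaps}

In this section $w$ is short braid avoiding, and its support lies in a
connected subgraph $G$ of the Coxeter graph. All reduced expressions of $w$
differ by commuting moves, so we may speak of the \emph{letters} of $w$. For
neighbors $s,t$, the subword $w|_{st}$ formed by the letters $s$ and $t$ is
well defined. These subwords determine the heap of $w$ \cite{s1}, and hence
$w$ itself.

The $N$ occurrences of a generator $s$ cut a reduced expression into
\emph{gaps} numbered $0,\dots,N$. Gaps $0$ and $N$ are \emph{outer} and the
others are \emph{inner}. In describing the contents of a gap of $s$ we count
only the letters that are neighbors of $s$. Since $w$ has no short braid and
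its expressions are reduced,
\begin{equation}\label{e:two}
\text{every inner gap contains at least two letters.}
\end{equation}

An \emph{arm of length $m$ at $t_0$} is a component of $G\setminus\{t_0\}$
that is a path $t_1,\dots,t_m$, with $t_1$ a neighbor of $t_0$.

\begin{lemma}\label{l:arm}
For $1\le i\le m$, each gap of $t_{i-1}$ contains at most one $t_i$. If two
consecutive gaps of $t_{i-1}$ contain $t_i$, then $i<m$ and a $t_{i+1}$ lies
between these two letters.
\end{lemma}

\begin{proof}
By downward induction on $i$, an inner gap of $t_i$ contains at most one
$t_{i+1}$, and none if $i=m$. By \eqref{e:two} it contains a $t_{i-1}$, and
if it contains only one then it also contains a $t_{i+1}$.
\end{proof}

\begin{definition}
The \emph{profile} $[t_i]$ is the binary word recording which gaps of
$t_{i-1}$ contain $t_i$. A \emph{hole} in a profile is a $0$ with a $1$
somewhere on each side. The symbol $\st$ denotes an arbitrary digit.
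\end{definition}

By Lemma~\ref{l:arm}, a run of $k$ ones in $[t_i]$ forces $k-1$ letters
$t_{i+1}$ between those letters, then $k-2$ letters $t_{i+2}$, and so on. We
call this a \emph{pyramid}. Also, if $[t_i]$ has no hole, then $t_j$ and
$t_{j+1}$ alternate for all $j\ge i$, no later profile has a hole, and $t_m$
occurs at most once.

An arm has a \emph{half hexagon} over two consecutive inner gaps of $t_0$ if
both contain $t_1$, and the three gaps of $t_1$ bordering these two letters
all contain $t_2$. For instance, if $[t_1]$ reads $1111$ on four gaps, there
is a half hexagon over the middle two.

\begin{example}
Replacing each $s_2$ in $\HEX_4$ by a bar gives
$s_3s_4s_5s_1\mid s_3s_4s_{\ti}\mid s_3s_1$. The arms at $s_2$ have
$[s_1]=101$, $[s_{\ti}]=010$ and $[s_3]=111$, and the letters $s_3,s_4,s_5$
form a pyramid.
\end{example}

\begin{lemma}\label{l:factor}
Let $Q$ be a set of letters of $w$ with connected support. Suppose that for
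each edge $st$ of $G$, the letters of $Q$ in $w|_{st}$ are consecutive there.
Then $Q$ forms a factor of $w$.
\end{lemma}

\begin{proof}
We give each letter a value in $\{-1,0,1\}$, equal to $0$ exactly on $Q$ and
weakly increasing along every $w|_{st}$. For generators in the support of
$Q$, give $-1$ to the occurrences before those in $Q$ and $1$ to the
occurrences after. Since $G$ is a tree, the other generators $t$ can be added
one at a time so that $t$ has exactly one neighbor $s$ already treated. No
$t$ lies between two letters $s$ of value $0$, so the letters $t$ can be
given values $\pm1$ as required. Sorting the word by value now uses only
commuting moves.
\end{proof}

\begin{lemma}\label{l:shapes}
Let $o$ be a branch vertex of $G$ with arms $f,g,h$, in any order. If the
profiles read as in a row below on some consecutive gaps of $o$, then $w$
contains the pattern of that row as an embedded factor. Where a row shows
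$101$ in $[f_1]$ or $[g_1]$, we require that no $f_2$, respectively $g_2$,
lie between these two letters, unless the row says otherwise.
\[
\begin{array}{|l|c|c|c|l|}
\hline
 & [f_1] & [g_1] & [h_1] & \text{\rm Further condition}\\
\hline
\HEX & \st00\st & \st11\st & \st11\st & \text{\rm half hexagon in $h$ over the middle gaps}\\
\HEX_{3a} & \st101 & \st01\st & \st11\st & \text{\rm half hexagon in $h$ over the middle gaps}\\
\HEX_2 & \st10\st & \st01\st & 1111 & \\
\HEX_4 & 101 & \st1\st & 111 & \\
P_1 & \st101 & 1011 & \st11\st & \text{\rm $[g_2]$ reads $101\st$ around these $g_1$}\\
P_3 & \st10\st & 1011 & \st111 & \text{\rm $[g_2]$ reads $101\st$ around these $g_1$}\\
P_2 & \st101\st & 1011\st & \st110\st & \\
P_4 & \st100\st & 1011\st & \st111\st & \\
P_5 & 10101 & \st101\st & \st111\st & \text{\rm a $g_2$ lies between these two $g_1$}\\
\hline
\end{array}
\]
\end{lemma}

\begin{proof}
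Let $Q$ consist of the letters $o$ separating the displayed gaps, the letters
displayed as $1$, the letters required in the last column, and the pyramids
that these force. Then $Q$ satisfies Lemma~\ref{l:factor}, and its two-letter
subwords are those of the word in Figure~\ref{f:patterns}.
\end{proof}

Replacing $w$ by $w^{-1}$ reverses all profiles. The list in
Figure~\ref{f:patterns} is closed under inversion, up to interchanging $s_1$
and $s_{\ti}$.

\section{The classical pattern in type $D$}\label{s:classical}

Elements of $D_n$ are signed permutations. Right multiplication by $s_i$
swaps the entries in positions $i$ and $i+1$, and right multiplication by
$s_{\ti}$ swaps and negates the first two entries. An element \emph{contains
the 1-line pattern} $[\bar1678\bar5234]$ if it has a subsequence of eight
entries with these signs whose absolute values are in this relative order.

For $i\ge2$, call the neighbors of $s_i$ other than $s_{i+1}$ \emph{lower}.
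Put $Z_1=s_{\ti}s_1$ and $Z_i=s_iZ_{i-1}s_i$.

\begin{lemma}\label{l:zigzag}
Let $w\in D_n$ be short braid avoiding, and suppose that an inner gap of
$s_i$ contains two lower letters. Then the letters $s_{\ti},s_1,\dots,s_i$ of
$w$ form $Z_i$. In particular, $s_i$ occurs exactly twice.
\end{lemma}

\begin{proof}
Let $i=2$. By Lemma~\ref{l:arm} the gap contains $s_1$ and $s_{\ti}$, and the
gaps on either side contain neither. These are therefore outer, by
\eqref{e:two}. If $i>2$, some inner gap of $s_{i-1}$ contains no $s_i$, so it
contains two lower letters. By induction we have $Z_{i-1}$, and then
$[s_i]=101$.
\end{proof}

For $k\ge1$, define the involution
\begin{align*}
F_k&=(s_{k+3}\cdots s_{k+6})(s_{k+2}\cdots s_{k+5})(s_{k+1}\cdots s_{k+4})\,
Z_k\,s_{k+1}s_{k+2}s_{k+3}\\
&=[\,\bar1,\,2,\dots,k,\,k+5,\,k+6,\,k+7,\,\overline{k+4},\,k+1,\,k+2,\,k+3\,].
\end{align*}
It is called $\mathit{FLHEX}_{k-1}$ in \cite{b-j}. It consists of $Z_{k+1}$,
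the profiles $[s_{k+2}]=111$ and $[s_{k+3}]=1111$, and the resulting pyramid.
By Lemma~\ref{l:factor} it is a factor of every short braid avoiding element
with these features.

\begin{proposition}\label{p:oneline}
Let $w\in D_n$ be short braid avoiding.
\begin{enumerate}
\item[(a)] If $w$ has a factor $F_k$, then $w$ contains $[\bar1678\bar5234]$.
\item[(b)] If $w$ contains $[\bar1678\bar5234]$, then $\HEX$ or some $F_k$ is
an embedded factor of $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Build the 1-line notation of $w$ from the identity one letter at a time.

(a) Write $w=w'F_kw''$. By Lemmas~\ref{l:zigzag} and~\ref{l:arm}, $w'$ and
$w''$ involve only generators $s_i$ with $i\ge k+4$, so they fix
$1,\dots,k+3$. For $i\ge k+2$ the letters $s_i$ and $s_{i+1}$ alternate, so
an entry moved right by $s_i$ never moves left again. The entries in
positions $k+4,\dots,k+7$ of $w'F_k$ were last moved to the right by such
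letters, so they keep their order. That is, $(w'')^{-1}$ is increasing on
$k+4,\dots,k+7$. The same argument for $w^{-1}$ shows that $w'$ is increasing
there too. Hence the pattern visible in $F_k$ survives in $w$.

(b) Let $\bar e$ be the entry playing the role of $\bar5$, let $p$ be its
position, and put $j=\min(e,p)-1\ge4$. This entry must visit position $1$ or
$2$ to acquire its sign. So if $p\le e$, the entries playing $5,6,7,8$ all
pass from position $j+1$ to position $j$. If $e\le p$, the entries playing
$2,3,4,5$ all pass from position $j$ to position $j+1$. In both cases $s_j$
occurs at least four times.

Take four consecutive occurrences. By Lemmas~\ref{l:arm} and~\ref{l:zigzag}
they alternate with three letters $s_{j-1}$, which alternate with two letters
$s_{j-2}$. If these two enclose two lower letters, we obtain $F_{j-3}$.
Otherwise they enclose exactly one, and the half hexagon over the two gaps of
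$s_{j-1}$ completes $\HEX$, by Lemma~\ref{l:factor}.
\end{proof}

\section{Deodhar elements and deletion of a generator}\label{s:deodhar}

At each position $j$, a mask chooses $x_j$ from the pair
$\{x_{j-1},x_{j-1}\w_j\}$. Call $j$ \emph{low} if $x_j$ is the smaller of the
two, and \emph{high} otherwise. Thus $j$ is high exactly when
$\w_j\in R(x_j)$. Let $L(\s)$ be the set of low positions. Each set of
positions is $L(\s)$ for exactly one mask, and $\s$ is proper exactly when
$L(\s)\ne\emptyset$.

\begin{lemma}\label{l:low}
Let $\s$ and $\tau$ be masks on a reduced expression $\w$ of $w$.
\begin{enumerate}
\item[(a)] $\Delta(\s)=2|L(\s)|-l(w)+l(\w^\s)$.
\item[(b)] If $L(\s)\subseteq L(\tau)$, then $\w^\tau\le\w^\s$.
\item[(c)] If every occurrence of $r$ is low, then $r\notin\supp(\w^\s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each plain-zero adds $1$ to both sides of (a), each zero-defect adds $-1$,
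and each other position adds $0$. Part (b) follows by induction on $j$ from
the lifting property. For (c), if $r\notin\supp(x)$ then $\min(x,xr)=x$.
\end{proof}

A commuting move carries a mask along without changing its product or the
status of any letter. So for short braid avoiding $y$ we speak of masks on
$y$ and write $y^\s$.

\begin{lemma}\label{l:descent}
Let $\s$ be a mask on a Deodhar element $y$ with $\Delta(\s)=1$, and let
$t\in R(y)$. Then either $t\in R(y^\s)$, or the last $t$ is the only zero of
$\s$ and $y^\s=yt$.
\end{lemma}

\begin{proof}
Use an expression ending in $t$. If the last position is high, then
$t\in R(y^\s)$. If it is low, making it high lowers $\Delta$ to $0$ by
Lemma~\ref{l:low}(a), so no low position remains.
\end{proof}

\begin{lemma}[\textbf{Deletion Lemma}]\label{l:deletion}
Let $\s$ be a mask on a Deodhar element $y$ such that $w_J$ is a factor of
$y^\s$. If $r\in J$ occurs $k$ times in $y$, then
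\[
l(w_J)-l(w_{J\setminus\{r\}})<2k+\Delta(\s).
\]
In particular, if $\Delta(\s)=1$ and $J$ is a path $r,s,t$, then $r$ occurs
at least twice in $y$.
\end{lemma}

\begin{proof}
Let $d$ be the left side, and define $\tau$ by adding all occurrences of $r$
to $L(\s)$. By Lemma~\ref{l:low}, $y^\tau\le y^\s$ and
$r\notin\supp(y^\tau)$. A reduced subword of $y^\s$ that avoids $r$ uses at
most $l(w_{J\setminus\{r\}})$ letters of the factor $w_J$, so
$l(y^\tau)\le l(y^\s)-d$. Therefore
$0<\Delta(\tau)\le\Delta(\s)+2k-d$. For the path $r,s,t$ we have $d\ge3$,
because the lengths add in $w_{\{s,t\}}\cdot rst$.
\end{proof}

The same construction produces bad masks on all of the patterns.

\begin{proposition}\label{p:necessary}
The elements in Figure~\ref{f:patterns} and the elements $F_k$ are not
Deodhar.
\end{proposition}

\begin{proof}
Apart from the short braids, these words satisfy \eqref{e:two}, so all are
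reduced. For a word $\w$ in the figure, let $L(\s)$ consist of all
occurrences of the generators in the set $K$ of the last column, and let
$J=\supp(w)\setminus K$. By Lemma~\ref{l:low},
$\Delta(\s)\le2|L(\s)|+l(w_J)-l(w)$. The right side is $0$ in each case:
\[
\begin{array}{c|ccccccc}
 & sts & \HEX,\BHEX,\HEX_{3a},\HEX_{3b} & \HEX_4 & \HEX_2 & P_1^{\pm1},P_2^{\pm1} & P_3^{\pm1},P_4^{\pm1} & P_5\\
\hline
|L(\s)| & 1 & 4 & 3 & 4 & 3 & 4 & 4\\
l(w_J) & 1 & 6 & 5 & 7 & 7 & 7 & 8\\
l(w) & 3 & 14 & 11 & 15 & 13 & 15 & 16
\end{array}
\]
For $F_k$, make the four letters $s_{k+1}$ and $s_{k+5}$ low. The other
letters belong to $Z_k$ or to a subgroup of type $A_3\times A_1$, so the
product has length at most $l(Z_k)+7=l(F_k)-8$.
\end{proof}

\begin{definition}
An element is \emph{critical} if it is short braid avoiding and not Deodhar,
and all of its proper factors are Deodhar.
\end{definition}

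The inverse of a critical element is critical. The support of a critical
element is connected, because $\Delta$ is additive over the components.

\begin{theorem}[Billey--Jones \cite{b-j}]\label{t:main}
For an element $w$ of a finite Weyl group, the following are equivalent.
\begin{enumerate}
\item $w$ is Deodhar.
\item $w^{-1}$ is Deodhar.
\item No pattern in Figure~\ref{f:patterns} is an embedded factor of $w$, and
in each irreducible component of type $D$, $w$ avoids the 1-line pattern
$[\bar1678\bar5234]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{p:basic} shows that (1) and (2) are equivalent. Together
with Propositions~\ref{p:necessary} and~\ref{p:oneline}(b), it shows that (1)
implies (3).

Suppose that $w$ satisfies (3) but is not Deodhar. Then $w$ is short braid
avoiding, so it has a critical factor. The support of that factor is a path
or has type $D$ or $E$. By Theorems~\ref{t:linear}, \ref{t:d} and~\ref{t:e}
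below, the factor contains a pattern from Figure~\ref{f:patterns} or some
$F_k$. The support of $F_k$ has type $D_{k+7}$, so it can only lie in a
component of type $D$, where Proposition~\ref{p:oneline}(a) applies. Either
outcome contradicts (3).
\end{proof}

\section{Endings of critical elements}\label{s:minimal}

In this section $w$ is critical, $\s$ is a bad mask on $w$, and $z=w^\s$. If
$w$ begins with $y$, we write $y^\s$ and $\Delta_y$ for the product and the
statistic of the restriction of $\s$ to $y$. For $y\ne w$ we have
$\Delta_y\ge0$, with equality only when the restriction has no zeros. In all
factorizations of $w$ the lengths add.

\begin{lemma}\label{l:last}
If $w=ys$ with $s\in S$, then the last letter is a zero-defect, $\Delta_y=1$,
$y^\s=z$, and $R(y)\cup\{s\}\subseteq R(z)$.
\end{lemma}

\begin{proof}
The restriction to $y$ is proper, since otherwise $\Delta(\s)=1$. So
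$\Delta_y\ge1$, which gives the first three claims and $s\in R(z)$. If
$t\in R(y)\setminus R(z)$, then $z=yt$ by Lemma~\ref{l:descent}. As $z$ ends
in $s$, the factorization $w=zts$ contradicts \eqref{e:two}.
\end{proof}

\begin{lemma}\label{l:tail}
Suppose $w=yue$, where $e=r$ or $e=rs$ for neighbors $r,s$. Assume that $u$
ends in a neighbor $p$ of $r$, that no generator of $u$ occurs in $y$ or $e$,
and that $s$, if present, commutes with every generator of $u$. Then:
\begin{enumerate}
\item[(a)] only one letter of $u$ is a neighbor of $r$;
\item[(b)] $e=rs$, $\Delta_y=1$ and $r,s\in R(y^\s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=y^\s$. Let $x'$ and $\Delta'$ be the product and the statistic of $\s$
regarded as a mask on $u$ alone. Since $y$ and $u$ have disjoint supports,
$\Delta_{yu}=\Delta_y+\Delta'$. By Lemma~\ref{l:last}, every letter of $e$ is
a descent of $z$, and either $z=xx'$, or $e=rs$ and $z=xx'r$.

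Suppose $\supp(x')$ contains a neighbor of $r$. Then the roots $x'\alpha_r$
and $x'r\alpha_s$ have a positive coefficient at some generator of $u$, and
$x$ does not change this coefficient. So $r\notin R(xx')$ and
$s\notin R(xx'r)$, a contradiction.

Hence the generators of $x'$ commute with those of $e$, and $\Delta'\ge1$. If
$e=rs$, then $x$ or $xr$ ends in $w_{\{r,s\}}$, so $s\in R(x)$. In that case
$x\ne y$ because $w$ avoids $srs$, and so $\Delta_y\ge1$. Now
$\Delta_y+\Delta'\le l(e)$ since $\s$ is bad. It follows for both choices of
$e$ that $\Delta'=1$, that $\Delta_y=l(e)-1$, and that every letter of $e$ is
a zero-defect and a descent of $x$. Lemma~\ref{l:descent} gives $x'=up$,
which proves (a). If $e=r$, then $x=y$ ends in $r$, and (a) contradicts
\eqref{e:two}. This proves (b).
\end{proof}

\begin{proposition}\label{p:rules}
A critical element $w$ does not end in any of the following words, and does
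not begin with the reverse of one under the reversed conditions. Occurrences
are counted in $w$.
\begin{enumerate}
\item[(R1)] $p$ or $pr$, where $p$ occurs once.
\item[(R2)] $tprs$, where $p,r,s,t$ is a path, $p$ occurs once and $r$ occurs
twice.
\item[(R3)] {\rm(a)} $ts$, where $s,t$ are neighbors and
$w|_{st}=st\cdots ts$ has only two letters $s$; or

\noindent{\rm(b)} $t'ts$, where $t,t'$ are distinct neighbors of $s$, and
only the last inner gap of $s$ contains $t$.
\item[(R4)] $t'ptos$, where $s,t,t'$ are the three neighbors of a branch
vertex $o$, $p\ne o$ is a neighbor of $t$, $p$ occurs once, $t$ occurs twice,
and either

\noindent{\rm(a)} $s$ occurs twice, or

\noindent{\rm(b)} $o$ occurs three times and $R(ws)$ contains a neighbor
$s'\ne o$ of $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $w^{-1}$ is critical, it is enough to treat endings.

(R1) A generator that occurs once is never a defect, so Lemma~\ref{l:last}
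excludes the ending $p$. This also excludes $pr$ when $p$ and $r$ commute.
When they do not, apply Lemma~\ref{l:tail}(b).

(R2) Write $w=yprs$ with $t\in R(y)$. By Lemma~\ref{l:tail}, $\Delta_y=1$ and
$r,s\in R(y^\s)$. So $y^\s$ contains a short braid and is not $yt$, and
Lemma~\ref{l:descent} gives $t\in R(y^\s)$. Since $r$ occurs once in $y$,
this contradicts the Deletion Lemma.

(R3) By Lemma~\ref{l:last} we have $ts\le z\le ws$ in case (a), and
$stt's\le z\le ws$ in case (b). So $(ws)|_{st}$ has the subword $ts$,
respectively $sts$, contrary to the hypothesis.

(R4) Write $w=yt'ptos$. All edges of the support are unlabeled, since it has
a branch vertex. By Lemma~\ref{l:last}, $z=(ws)^\s$ ends in $oso$, so the
last $o$ is high. We claim that it is a zero-defect.

If not, then $x=(yt'pt)^\s$ equals $zo$ and $\Delta_{yt'pt}=1$. The element
$x$ ends in $os$. On the other hand $s\notin R(y)$, since $t',p,t$ commute
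with $s$ and $w$ avoids $sos$. So $\s$ has a zero in $y$, and
Lemma~\ref{l:descent} gives $t,t'\in R(x)$. Hence $t,o,t'\in R(xs)$, and
$w_{\{t,o,t'\}}$ is a factor of $x$.

The displayed letters $p$ and $t$ do not both have mask value $1$, for then
the root $z\alpha_s=(yt')^\s(\alpha_s+\alpha_o+\alpha_t+\alpha_p)$ would be
positive. As $\Delta_{yt'}\ge1$, one of them is therefore a zero-defect. But
$p$ is not a defect, and $t$ can be a defect only if $p$ is a zero. So both
are zeros, $(yt')^\s=x$ and $\Delta_{yt'}=1$. Since $t$ occurs once in $yt'$,
this contradicts the Deletion Lemma and proves the claim.

Thus the restriction of $\s$ to $yt'pt=ypt't$ has product $z$ and statistic
$2$. If its last two letters were both low, making them high would lower the
statistic to $0$. This would force $z=yp$, which is impossible because $z$
contains a short braid. So one of $t,t'$, call it $t''$, is a descent of $z$.
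In case (a), $s$ occurs once in $ws$, and the path $s,o,t''$ contradicts the
Deletion Lemma for $ws$. In case (b), $R(z)$ contains the path
$J=\{s',s,o,t''\}$ by Lemma~\ref{l:last}, and $o$ occurs twice in $ypt't$.
The Deletion Lemma for $ypt't$ with $r=o$ gives $10-4<4+2$, which is false.
\end{proof}

\section{Linear Coxeter graphs}\label{s:linear}

From now on $w$ is critical and $G$ is its support. The first two rules
determine the far end of any arm without a hole.

\begin{lemma}[\textbf{Leaf Lemma}]\label{l:leaf}
Let $t_1,\dots,t_m$ be an arm at $t_0$ such that $[t_1]$ has no hole.
\begin{enumerate}
\item[(a)] For $1\le i\le\min(m,3)$, the generator $t_{m+1-i}$ occurs exactly
$i$ times.
\item[(b)] If $m\le2$, no $t_1$ lies in an outer gap of $t_0$. If $m=3$, no
$t_1$ is alone in an outer gap of $t_0$.
\item[(c)] If $m\ge4$, the arm $t_{m-3},\dots,t_m$ has a half hexagon over
two inner gaps of $t_{m-4}$.
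\end{enumerate}
\end{lemma}

\begin{proof}
Neighbors within the arm alternate, and $t_m$ occurs once. By (R1), $t_m$ is
preceded and followed by $t_{m-1}$. If $m\ge2$, then by (R1) again these two
letters are preceded and followed by $t_{m-2}$. This proves (a), and (b) for
$m\le2$.

Let $m\ge3$. The three letters $t_{m-2}$ lie in consecutive gaps of
$t_{m-3}$. If the last one were alone in its gap, the gap would be outer, and
$w$ would end in $t_{m-3}t_mt_{m-1}t_{m-2}$, contrary to (R2). Likewise the
first is not alone. This proves (b). If $m\ge4$, it shows that the two
letters $t_{m-3}$ separating these gaps have a $t_{m-4}$ before them and a
$t_{m-4}$ after them, which is (c).
\end{proof}

The next theorem covers types $A$, $B$, $C$, $F_4$ and $G_2$, and so recovers
the result of \cite{b-w}.

\begin{theorem}\label{t:linear}
A critical element whose support is a path contains $\HEX$ or $\BHEX$.
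\end{theorem}

\begin{proof}
Let the path be $t_0,\dots,t_m$, where $m\ge1$. Lemma~\ref{l:arm} applies
from both ends, so all neighbors alternate and $t_0$ occurs once. Then $t_0$
has just two gaps, both outer, and the Leaf Lemma excludes $m\le3$. So there
is a half hexagon over two inner gaps of $t_{m-4}$. The three letters
$t_{m-4}$ bounding these gaps force a pyramid in the opposite direction. We
obtain $1,2,3,2,3,2,1$ alternating letters on seven consecutive generators.
They form a factor by Lemma~\ref{l:factor}, and it is $\HEX$ or $\BHEX$.
\end{proof}

\section{Critical elements in type $D$}\label{s:d}

In this section and the next, patterns at the branch vertex are recognized by
Lemma~\ref{l:shapes}. The words ``by symmetry'' allow us to replace $w$ by
$w^{-1}$, and in type $D$ also to interchange $s_1$ and $s_{\ti}$.

\begin{theorem}\label{t:d}
A critical element with support of type $D$ contains a pattern from
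Figure~\ref{f:patterns} or has a factor $F_k$.
\end{theorem}

\begin{proof}
\textbf{Case 1: an inner gap of some $s_i$ contains two lower letters.}
Take $i=k+1$ as large as possible, so that Lemma~\ref{l:zigzag} gives
$Z_{k+1}$. If the inner gap of $s_{k+1}$ contained no $s_{k+2}$, then by
maximality neither would one of the outer gaps, by symmetry the last. Then
$w$ would end in $s_ks_{k+1}$, contrary to (R3a). So $[s_{k+2}]=\st1\st$.

Two letters of $Z_k$ are neighbors of $s_{k+1}$. By Lemma~\ref{l:tail}(a),
$w$ ends in neither $Z_ks_{k+1}$ nor $Z_ks_{k+1}s_{k+2}$, and the same holds
for $w^{-1}$. Hence $[s_{k+2}]=111$ and $[s_{k+3}]=1111$, and $F_k$ is a
factor.

\smallskip
\textbf{Case 2: every inner gap of every $s_i$, $i\ge2$, contains exactly one
lower letter.} Write $o=c_0=s_2$, let $a,b$ be $s_1,s_{\ti}$, and let
$c_1,\dots,c_m$ be the remaining arm. Every inner gap of $o$ contains $c_1$,
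so $[c_1]$ has no hole. The inner gaps contain $a$ and $b$ alternately.

If $m\ge5$, the Leaf Lemma gives a half hexagon over two gaps of $c_{m-4}$.
Each of these gaps contains one $c_{m-5}$, and those two letters enclose one
lower letter. This gives $\HEX$. So let $m\le4$, and let $N$ be the number of
letters $o$.

If $N\ge4$, three consecutive inner gaps give $\HEX_4$.

If $N\le2$, then by symmetry $a$ lies in no inner gap. By (R1) it lies in
both outer gaps, so $[a]=101$ and $[b]=010$. By (R3a) both outer gaps also
contain $c_1$, which gives $\HEX_4$.

If $N=3$, then by symmetry $[a]=010\st$ and $[b]=\st010$. If $a$ and $b$ both
occur once, (R1) forces $[c_1]=1111$, which gives $\HEX_2$. Otherwise, by
symmetry $[a]=0101$. We have $m\ge2$ because $[c_1]$ contains $11$, and we
apply the Leaf Lemma. If $m=4$, the half hexagon gives $\HEX_{3a}$. If $m=3$,
some $c_1$ shares an outer gap with $a$ or $b$, which gives $\HEX_4$. If
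$m=2$, then $w$ ends in $b\,c_2c_1o\,a$, contrary to (R4a).
\end{proof}

\section{Critical elements in type $E$}\label{s:e}

\begin{theorem}\label{t:e}
A critical element with support of type $E_6$, $E_7$ or $E_8$ contains a
pattern from Figure~\ref{f:patterns}.
\end{theorem}

\begin{proof}
Suppose that $w$ contains none. Let $o$ be the branch vertex and $N$ its
number of occurrences. Unqualified gaps are gaps of $o$. The arms at $o$ are
$a$, then $b_1,b_2$, and then $c_1,c_2,\dots$ of length $2$, $3$ or $4$. By
Lemma~\ref{l:arm}, neither $[a]$ nor $[b_2]$ contains $11$, $[b_1]$ does not
contain $111$, and $[c_2]$ does not contain $1111$. By \eqref{e:two} an inner
gap misses at most one of $a,b_1,c_1$. So if an inner gap misses $b_1$ or
$c_1$, it contains $a$, and any inner gap next to it contains exactly $b_1$
and $c_1$.

We will use the following observation three times.
\begin{itemize}
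\item[($\dagger$)] Suppose $[b_1]$ reads $101$ and $[c_1]$ reads $111$ on the
same three gaps. As $w$ avoids $\HEX_4$, a $b_2$ lies between these two
letters $b_1$. As $[b_2]$ has no $11$, the gaps just before and after the
three contain no $b_1$. Moreover $N\ge4$. For otherwise $b_1$ occurs twice,
$b_2$ occurs once, and one $b_1$ lies in an outer gap, contrary to (R1).
\end{itemize}

\smallskip
\textbf{Case $N\le2$.} By the Leaf Lemma $[b_1]$ has a hole, so $[b_1]=101$.
Then $c_1$ lies in the inner gap, so $[c_1]$ has no hole, and the Leaf Lemma
forces $[c_1]=111$. This contradicts ($\dagger$).

\smallskip
\textbf{Case $N=3$, and neither $[b_1]$ nor $[c_1]$ has a hole.} By the Leaf
Lemma, $[b_1]=0110$, $b_2$ occurs once, and $[c_1]=\st11\st$. If $a$ lies in
no inner gap, then $[a]=1001$ by (R1) and $[c_1]=1111$ by (R3a), which gives
$\HEX$. So by symmetry $a$ lies in gap $2$. Gap $3$ is not empty, or $w$
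would end in $a\,b_2b_1o$, contrary to (R2). Hence it contains $c_1$ alone.
By the Leaf Lemma the arm $c$ has length $4$, and all its letters
$c_2,c_3,c_4$ come from a half hexagon over gaps $1$ and $2$. So $w$ ends in
$a\,b_2b_1o\,c_1$ and $c_2\in R(wc_1)$, contrary to (R4b).

\smallskip
\textbf{Case $N=3$, and $[b_1]$ or $[c_1]$ has a hole.} Call that arm
$g_1,\dots,g_m$, with $g_0=o$, and call the other one $h$. By symmetry
$[g_1]=101\st$, so $[a]=010\st$ and $[h_1]=\st11\st$. An $h_1$ in gap $0$
would force $h=c$ and contradict ($\dagger$). So gap $0$ contains only $g_1$.

The profiles with a hole are $[g_1],\dots,[g_i]$ for some $i$. Each of them
is $101$, $1010$ or $1011$. Indeed, if $[g_j]$ is one of these, then $g_j$
occurs at most three times, and only its first inner gap can miss $g_{j+1}$.

Suppose $i<m$. We apply the Leaf Lemma to the arm $g_{i+1},\dots,g_m$ at
$g_i$, which has length at most $3$. Gap $0$ of $g_i$ contains no $g_{i-1}$,
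hence no $g_{i+1}$. If $g_i$ occurs twice, it follows that $[g_{i+1}]=010$,
and $w$ begins with $g_ig_{i+1}$, contrary to (R1). So $[g_i]=1011$. Then the
last gap of $g_i$ contains no $g_{i-1}$ and no $g_{i+1}$ either. If
$[g_{i+1}]=0010$, then $w$ ends in $g_{i+1}g_i$, contrary to (R1). If
$[g_{i+1}]=0110$, then $g_{i+2}$ occurs once and $w$ begins with
$g_ig_{i+1}g_{i+2}g_{i-1}$, contrary to (R2).

Hence $i=m$, and $w$ begins with $g_mg_{m-1}$. The profile $[g_m]$ has no
$11$, and it is not $101$ by (R3a). So $[g_m]=1010$. Then $g_{m-1}$ occurs
three times, and downward induction gives $[g_j]=1011$ for $1\le j<m$. If gap
$3$ contains $a$ we get $P_1$, and if it contains $h_1$ we get $P_3$.
Otherwise $w$ ends in $g_{m-2}g_mg_{m-1}$, contrary to (R3b).

\smallskip
\textbf{Case $N\ge4$, and $[b_1]$ reads $101$ on three inner gaps.} On these
gaps $[a]$ reads $010$ and $[c_1]$ reads $111$. The gaps just before and
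after contain no $b_1$ by ($\dagger$), and no $c_1$ because $w$ avoids
$\HEX_2$. So they are outer. Thus $N=4$, $[b_1]=01010$, $[b_2]=010$ and
$[c_1]=01110$. Since $[c_2]\ne1111$, by symmetry no $c_2$ follows the last
$c_1$. Gap $4$ contains $a$, or $w$ would end in $c_1b_2b_1o$, contrary to
(R2). So $w$ ends in $c_1b_2b_1o\,a$, and by (R4a) there is a third $a$. Then
$[a]=10101$, which gives $P_5$.

\smallskip
\textbf{The remaining case with $N\ge4$.} On the inner gaps, $[b_1]$ avoids
$00$, $101$ and $111$, so by symmetry it is $010$, $0110$ or $011$. In the
first case $[a]$ and $[c_1]$ read $101$ and $111$ there, which gives
$\HEX_4$. In the second they read $1001$ and $1111$, which gives $\HEX$.
Hence $N=4$ and
\[
[a]=010\st\st,\qquad [b_1]=\st0110,\qquad [c_1]=\st11\st\st.
\]
Gap $3$ contains exactly one of $a$ and $c_1$, since both would give
$\HEX_4$. A $b_1$ in gap $0$ would now give $P_2$ or $P_4$, because $[b_2]$
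has no $11$. So $b_1$ occurs twice and $b_2$ once.

Suppose gap $3$ contains $c_1$. The gap of $c_1$ after this letter contains
no $c_2$, or we would have $\HEX$ over gaps $2$ and $3$. So this is the last
$c_1$, and no $c_2$ follows it. Then either $w$ ends in $c_1b_2b_1o$,
contrary to (R2), or $[a]=01001$ and $w$ ends in $c_1b_2b_1o\,a$, contrary to
(R4a).

So gap $3$ contains $a$. Gap $4$ contains $c_1$, or $w$ would end in
$a\,b_2b_1o$, contrary to (R2). Thus $[c_1]=\st1101$. A $c_2$ lies between
the last two letters $c_1$, since otherwise we get $P_2^{-1}$ with $g=c$ and
$h=b$. As $w$ avoids $\HEX_{3a}$, there is no half hexagon in $c$ over gaps
$1$ and $2$. Therefore $[c_1]=01101$ and $[c_2]=011\st$. The last gap of
$c_1$ contains no $o$, so the Leaf Lemma for the arm $c_2,c_3,\dots$ at $c_1$
shows that $[c_2]=0110$ and that $c_3$ occurs once. Then $w$ ends in
$o\,c_3c_2c_1$, contrary to (R2).
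\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Toward other Coxeter groups}\label{s:open}

All of the masks in Proposition~\ref{p:necessary} have the same form. So the
classification gives a criterion that does not refer to the type.

\begin{corollary}\label{c:uniform}
An element $w$ of a finite Weyl group is not Deodhar if and only if there are
a reduced expression of a factor of $w$ and a set $K\subseteq S$ such that
the mask whose low positions are the occurrences of $K$ is bad.
\end{corollary}

\begin{proof}
By Theorems~\ref{t:linear}, \ref{t:d} and~\ref{t:e}, an element that is not
Deodhar contains a pattern from Figure~\ref{f:patterns} or some $F_k$, and
the proof of Proposition~\ref{p:necessary} supplies $K$. The converse follows
from Proposition~\ref{p:basic}.
\end{proof}

Lemmas~\ref{l:low}, \ref{l:descent} and~\ref{l:deletion} hold with the same
proofs in every Coxeter group.

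\begin{question}
For which Coxeter groups does Corollary~\ref{c:uniform} remain true?
\end{question}

\end{document}
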